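\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\ep}{\epsilon}
\newcommand{\line@}{}
\newcommand{\boxrule}{\vspace{.08in}\hrule\vspace{.08in}}

\title{A Repair Algorithm for Generating Random Graphs\\ with Given Degrees and Forbidden Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a nearly-linear time algorithm for generating an almost uniform subgraph with prescribed degrees in a given host graph. The degrees may be arbitrarily large and the host may be sparse, so that almost all pairs of vertices may be forbidden. We require that the degrees stay at polylogarithmic distance from their extreme values, and that the host is an expander when its edges are weighted by their variances in the maximum entropy model.

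The algorithm draws a graph with independent edges and repairs its degrees along random trails guided by the previous sample. This step preserves the uniform distribution exactly and takes linear time. We prove that it reduces the relative entropy by a constant factor, from any initial distribution.

The same algorithm generates orientations with prescribed out-degrees. In particular, $d$-factors of regular expanders and Eulerian orientations of expanders, with degrees at least $C\log^5 n$, can be sampled within total variation distance $\ep$ in time $O(m\log(m/\ep))$, where $m$ is the number of edges of the host. The general methods for these problems go through perfect matchings and take at least cubic time in $m$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about generating a random graph with prescribed degrees when some pairs of vertices, possibly nearly all, are forbidden. Equivalently, we want a random subgraph with prescribed degrees in a \emph{host} graph $H$. The complete host gives the classical problem of generating a graph with a given degree sequence. Bipartite hosts give binary contingency tables with structural zeros, and directed graphs with given in- and out-degrees. A closely related problem asks for an orientation of $H$ with prescribed out-degrees, such as an Eulerian orientation or a tournament with given scores.

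Bayati, Kim and Saberi \cite{BKS} gave a nearly-linear time algorithm for the complete host when $d_{\max}=O(m_0^{1/4-\tau})$, where $m_0$ is the number of edges to be generated and $\tau>0$. The later nearly-linear algorithms that we know of also need small degrees and a complete or almost complete host. They rely on a random pairing of half-edges rarely producing a repeated or forbidden edge. We give an algorithm that needs neither restriction.

\paragraph{The Result.} Let $H$ have $m$ edges. Choose edge probabilities so that the random subgraph $Y$ with independent edges has the right degrees in expectation, and is uniform conditionally on its degrees. Our algorithm keeps a graph $X$ with the prescribed degrees. In each step it draws a fresh $Y$ and corrects the degrees of $Y$ by copying from $X$ along random trails in the symmetric difference $X\triangle Y$. The corrected graph is the new $X$.

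Suppose that the variances of the edges of $Y$ make $H$ an expander with conductance $\varphi$, and that every prescribed degree is at distance at least $C\varphi^{-8}\log^5m$ from $0$ and from the degree in $H$. We show that each step multiplies the relative entropy to the uniform distribution by at most $0.9$. Hence $O(\log(m/\ep))$ steps, of $O(m)$ time each, give a sample within total variation distance $\ep$. The edge probabilities and the first $X$ can be found in time $m\cdot\mathrm{poly}(\varphi^{-1}\log m)$.

\paragraph{Related Work.} For the complete host, the algorithm of \cite{BKS} extends that of Steger and Wormald \cite{SW}, and it was in turn extended to further local constraints in \cite{KVV}. The switching method of McKay and Wormald \cite{MW} gives exactly uniform samples. It now runs in linear expected time for $d_{\max}^4=O(m_0)$, by Arman, Gao and Wormald \cite{AGW}, and for regular graphs with $d=O(\sqrt n)$, by Riordan and Wormald \cite{RW}. The closest work with forbidden edges is by Gao and Greenhill \cite{GG}. They generate an asymptotically uniform $d$-factor in time $O(dn)$ when the complement of the host is $\Delta$-regular and $d^2+\Delta^2=o(n)$.

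Much more general algorithms are known, at a higher cost. The switch chain mixes in polynomial time for all bipartite degree sequences \cite{FQW} and, in $O(n^8)$ steps, for all graphical sequences \cite{OAIswitch}. For a general host one reduces to perfect matchings in a graph with $\Theta(m)$ vertices, as Mihail and Winkler did for Eulerian orientations \cite{MiW}. In the bipartite case these can be sampled by the algorithm of Jerrum, Sinclair and Vigoda \cite{JSV}. The recent improvement by Chen, Guo, Vigoda and Yang \cite{CGVY} takes cubic time up to logarithmic factors, which gives $\tilde O(m^3)$ for our problem. The non-bipartite case was recently shown to be polynomial as well \cite{OAIpm}.

The independent-edge model that we use is the $\beta$-model \cite{CDS,BH}. Hypotheses similar to ours appear in the asymptotic enumeration of orientations \cite{IIM,IMZ}.

\paragraph{Our Technical Contribution.} Exchanging two graphs along alternating trails goes back to the canonical paths of Jerrum and Sinclair \cite{JS}; see also McQuillan \cite{McQ}. Alternating random walks were used to find perfect matchings by Goel, Kapralov and Khanna \cite{GKK}, and Zhao \cite{Zhao} samples sparse graphs by repairing a sample from a larger space. We describe random trails by ordered stacks of edges, as Diaconis and Fulton do for random walks \cite{DF}. What we add is the following.
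\begin{enumerate}
\item A repair rule that is exactly reversible without any rejection step. It uses no estimate for the number of graphs with given degrees.
\item A proof that the repair reads the previous sample only on a sparse random set of edges.
\item A proof that such a set carries at most a fixed fraction of the relative entropy. This is a form of entropic independence \cite{AJKPV}. We derive it from two disjoint random trails, without conditioning on edges or using any spectral estimate.
\end{enumerate}

\paragraph{Other Applications and Extensions.} Our contraction theorem allows arbitrary edge weights, so it also applies to weighted binary tables and to weighted orientations. We do not treat every instance. Vertices of bounded degree, and in particular perfect matchings, are excluded, as are hosts with poor expansion. We therefore do not obtain a nearly-linear time algorithm for every graphical sequence, and we make no claim about counting. The constants and exponents have not been optimized.

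\paragraph{Organization of the Paper.} Section \ref{sec:algs} contains the algorithm and the theorems, and Section \ref{sec:idea} explains why the algorithm works. Section \ref{sec:analysis} deduces the theorems from four lemmas and proves the first of them. The other three are proved in Sections \ref{sec:fail}--\ref{sec:entropy}.

\section{Our Algorithm}\label{sec:algs}

We treat subgraphs and orientations together. Let $H=(V,E)$ be a connected multigraph without loops, with $n$ vertices and $m$ edges. Each edge $e=uv$ is given a vector $b_e=\pm\one_u\pm\one_v\in\mathbb Z^V$, and $B$ is the matrix with columns $b_e$. For $d\in\mathbb Z^V$ put
\[
\cL=\{x\in\{0,1\}^E:\ Bx=d\}.
\]
Throughout we assume $\cL\neq\emptyset$. With $b_e=\one_u+\one_v$, this is the set of subgraphs with degrees $d$. With $b_e=\one_u-\one_v$, it is a set of orientations with prescribed out-degrees. A disconnected host is handled one component at a time.

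As $x$ ranges over $[0,1]^E$, the value $(Bx)_v$ ranges over an interval of length $\deg_H(v)$. Let $k_v$ be the distance from $d_v$ to the nearer endpoint. Put $\sigma_v=1$ if this is the lower endpoint and $\sigma_v=-1$ otherwise. For subgraphs $k_v=\min\{d_v,\deg_H(v)-d_v\}$. For orientations $k_v$ is the smaller of the prescribed in- and out-degrees.

For $p\in(0,1)^E$, let $\pi$ be the law of a vector $Y$ with independent Bernoulli$(p_e)$ coordinates, and let $\mu=\pi(\,\cdot\mid\cL)$. For $\theta\in\mathbb R^V$ define
\[
p_e(\theta)=\frac1{1+e^{-\langle\theta,b_e\rangle}},\qquad K_v(\theta)=k_v+\sigma_v\,(Bp(\theta)-d)_v .
\]
If $p=p(\theta)$ then $\pi(x)$ depends only on $Bx$, so $\mu$ is uniform on $\cL$. If $Bx=d$ has a solution in $(0,1)^E$, then the solution of maximum entropy has the form $p^*=p(\theta^*)$, by Lagrange multipliers.

A \emph{port} is a pair $(v,s)$ with $v\in V$ and $s\in\{1,-1\}$. The \emph{double cover} $\tilde H$ is a graph on the ports. An edge $e$ with $b_e=s\one_u+s'\one_v$ gives the two edges $\{(u,s),(v,-s')\}$ and $\{(v,s'),(u,-s)\}$ of $\tilde H$. For a set $S$ of ports, let $\vol S=\sum_{(v,s)\in S}k_v$ and let $\partial S$ be the set of edges of $\tilde H$ with exactly one end in $S$. A weight on an edge of $H$ is carried by both of its copies in $\tilde H$. With $c_e=p_e(1-p_e)$, the \emph{conductance} is
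\[
\Phi(p)=\min_{\cC}\ \min_{\emptyset\ne S\subsetneq\cC}\ \frac{c(\partial S)}{\min\{\vol S,\ \vol(\cC\setminus S)\}},
\]
where $\cC$ ranges over the components of $\tilde H$. For orientations, and for subgraphs of a bipartite host, $\tilde H$ consists of two copies of $H$.

Fix $0<\varphi\le1$ and put
\[
\ell=\log(4m),\qquad \alpha=10^{-8}\varphi^2/\ell,\qquad \eta=\alpha^2 .
\]
Our condition on the degrees is
\begin{equation}\label{eq:deg}
k_v\ge C_0\,\ell/\eta^2\quad\text{for all }v\in V,
\end{equation}
where $C_0$ is a sufficiently large absolute constant. In other words, $k_v\ge C\varphi^{-8}\ell^5$ for an absolute constant $C$.

\begin{definition}
A vector $p\in(0,1)^E$ is \emph{admissible} if $\Phi(p)\ge\varphi/2$ and $|(Bp-d)_v|\le\eta k_v$ for all $v$.
\end{definition}

The following procedure repairs $Y$ with $X$ as a guide. A fractional guide is used only to start the algorithm.

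\boxrule
\noindent Procedure {\bf A}
\boxrule
\noindent{\tt INPUT:} A guide $X\in[0,1]^E$ and a vector $Y\in\{0,1\}^E$.\\
\noindent{\tt OUTPUT:} An element of $\cL$, or failure.
\begin{itemize}
\item[(1)] Give each end of each edge an independent \emph{clock}, uniform in $[0,1]$. For each edge $e=uv$ with $w_e=|X_e-Y_e|>0$, write $\sgn(X_e-Y_e)\,b_e=s\one_u+s'\one_v$ and create the arcs $(u,s)\to(v,-s')$ and $(v,s')\to(u,-s)$. The \emph{priority} of an arc is the clock of the end at its tail, divided by $w_e$. Set $Z=Y$ and $r=d-BY$, and declare all edges unused.
\item[(2)] If $r=0$, output $Z$. Otherwise let $v$ be the first vertex with $r_v\ne0$ and let $s=\sgn r_v$. Subtract $s$ from $r_v$ and put a token on $(v,s)$.
\item[(3)] Among the arcs that leave the token's port and belong to unused edges, take the one of least priority. If there is none, report failure. Declare its edge $e$ used, replace $Z_e$ by $1-Z_e$, and move the token to the head $(u,s)$ of the arc.
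\item[(4)] If $s\,r_u<0$, add $s$ to $r_u$, remove the token and go to step (2). Otherwise go to step (3).
\end{itemize}
\boxrule

\boxrule
\noindent Algorithm: {\bf Generate}
\boxrule
\noindent{\tt INPUT:} $H$, $B$, $d$, $\varphi$, and $0<\ep<1$.\\
\noindent{\tt OUTPUT:} An element of $\cL$.
\begin{itemize}
\item[(1)] Set $\theta=0$. While $\max_v|\log(K_v(\theta)/k_v)|>\eta/2$, subtract $\frac{\sigma_v}2\log(K_v(\theta)/k_v)$ from $\theta_v$, for all $v$ simultaneously. Then set $p=p(\theta)$.
\item[(2)] Run Procedure A on $(p,Y)$, with a fresh $Y\sim\pi$ each time, until it succeeds. Call the output $X$.
\item[(3)] Repeat $\lceil10\log(m/\ep^2)\rceil$ times: draw a fresh $Y\sim\pi$ and replace $X$ by the output of Procedure A on $(X,Y)$. Output $X$.
\end{itemize}
\boxrule

In running times, an arithmetic operation, an exponential, a logarithm or a uniform random number costs one unit.

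\begin{theorem}\label{thm:main}
Assume \eqref{eq:deg}, and suppose that $p^*=p(\theta^*)$ satisfies $Bp^*=d$ and $\Phi(p^*)\ge\varphi$. Then the output of Algorithm Generate is within total variation distance $\ep$ of the uniform distribution on $\cL$. The expected running time is
\[
O\big(m\,\varphi^{-10}\ell^{8}+m\log(1/\ep)\big).
\]
\end{theorem}

The main part of this theorem is a bound for one repetition in step (3). Let $P$ be the transition matrix of one repetition, and let $\KL$ denote relative entropy.

\begin{theorem}\label{thm:contract}
Assume \eqref{eq:deg} and let $p$ be admissible. Then $P$ is reversible with respect to $\mu$, and every distribution $\nu$ on $\cL$ satisfies
\[
\KL(\nu P\,\|\,\mu)\le0.9\,\KL(\nu\,\|\,\mu).
\]
If moreover $p=p(\theta)$ for some $\theta$, then steps (2) and (3) give a sample within total variation distance $\ep$ of uniform, in expected time $O(m\log(m/\ep))$.
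\end{theorem}

Often an admissible $p$ is explicit and step (1) can be skipped.

\begin{corollary}\label{cor:examples}
There are absolute constants $C,c>0$ such that the following objects, when they exist, can be sampled within total variation distance $\ep$ of uniform. Here $H$ is a connected simple graph.
\begin{itemize}
\item[(i)] The $d$-factors of a $D$-regular graph $H$, in expected time $O(m\log(n/\ep))$, provided that $\min\{d,D-d\}\ge C\gamma^{-8}\log^5n$ and all eigenvalues of $H$ other than $\pm D$ have absolute value at most $(1-\gamma)D$.
\item[(ii)] The Eulerian orientations of $H$, in expected time $O(m\log(n/\ep))$, provided that the minimum degree is at least $C\gamma^{-8}\log^5n$ and at least $\gamma\min\{\sum_{v\in S}\deg_H v,\sum_{v\notin S}\deg_H v\}$ edges leave each $S\subseteq V$.
\item[(iii)] The simple graphs with degree sequence $d$ and $m_0=\frac12\sum_vd_v$ edges, in expected time $O(m_0\log(n/\ep))$, provided that $C\log^5n\le d_v\le c\sqrt{m_0}/\log n$ for all $v$, or that the sequence is regular with $C\log^5 n\le d_v\le n/2$.
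\end{itemize}
\end{corollary}

\begin{remark}\label{rem:complete}
For subgraphs of the complete host, the factor $m=\binom n2$ in the running times of Theorems \ref{thm:main} and \ref{thm:contract} can be replaced by $m_0$, provided in Theorem \ref{thm:contract} that $p_{uv}$ depends only on $d_u$ and $d_v$. This is shown in Section \ref{sec:time}.
\end{remark}

\section{Definitions and the Main Idea}\label{sec:idea}

\subsection{Ports and balanced sets}

Consider a pair $(X,Y)$, with arcs as in step (1) of Procedure A. Let $\Delta=\{e:X_e\ne Y_e\}$ and $\delta_e=\sgn(X_e-Y_e)\,b_e$. If $\delta_e=s\one_u+s'\one_v$, we say that the two ends of $e$ \emph{lie in} the ports $(u,s)$ and $(v,s')$. The arcs leaving a port correspond to the ends lying in it, and the arcs entering $(v,s)$ correspond to the ends lying in $(v,-s)$. The two arcs of $e$ are orientations of its two copies in $\tilde H$.

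Now let $X$ and $Y$ be 0-1 vectors. A set $A\subseteq\Delta$ is \emph{balanced} if $\sum_{e\in A}\delta_e=0$, that is, if it has equally many ends in the two ports of each vertex. To \emph{exchange} $A$ is to interchange $X_e$ and $Y_e$ for all $e\in A$. This reverses the arcs of $A$. We will use the following fact repeatedly.

\begin{quote}
$(*)$ Exchanging a balanced set does not change $\Delta$, $BX$, $BY$, the product $\pi(X)\pi(Y)$, or the number of ends lying in any port.
\end{quote}

We record two more facts. First, $\tilde H$ has at most $4m$ ports and total volume at most $2m$. Either it is connected, or it has two components, each of the form $\{(v,\chi_v):v\in V\}$ with $\chi\in\{1,-1\}^V$ and $B^{\mathsf T}\chi=0$.

Second, let $x^v$ be the 0-1 vector on the edges at $v$ for which $(Bx)_v$ is the endpoint in the definition of $k_v$. For every $x\in[0,1]^E$ we have $\sum_{e\ni v}|x_e-x^v_e|=k_v+\sigma_v(Bx-d)_v$. Consequently, for $x,y\in[0,1]^E$,
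\begin{equation}\label{eq:degbound}
\sum_{e\ni v}|x_e-y_e|\le2k_v+|(Bx-d)_v|+|(By-d)_v|,\qquad
\sum_{e\ni v}x_e(1-x_e)\le k_v+\sigma_v(Bx-d)_v .
\end{equation}

\subsection{Why repair forgets the guide}

When Procedure A stops with a guide $X\in\cL$, the unused part of $\Delta$ is balanced, and the output is obtained by exchanging it. The probability of the token's route depends on this part only through the number of ends in each port. By $(*)$, the same route is equally likely after the exchange. This gives reversibility.

The degree errors of $Y$ are of order $\sqrt{k_v}$. On an expander they can be corrected using a small fraction of the edges at each vertex, namely edges with small clocks. The new graph therefore depends on $X$ only through a sparse random sample of its coordinates.

It remains to show that such a sample loses information about $X$. Take a second element $Z\sim\mu$. In $X\triangle Z$ we find two disjoint closed trails, each long enough to contain a random sample of edges. Exchanging the first trail turns $X$ into a graph $X^\circ$ that is independent of the first sample and agrees with $X$ on the second. These two properties force the loss.

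\section{Analysis}\label{sec:analysis}

From now on we assume \eqref{eq:deg}, and we write $\delta=10^{-7}$.

\begin{lemma}\label{lem:rev}
If $X\in\cL$, then Procedure A does not fail. The matrix $P$ is reversible with respect to $\mu$.
\end{lemma}

\begin{proof}
For any guide, the procedure maintains the following while the token is on $(v,s)$ at the start of step (3):
\begin{equation}\label{eq:inv}
d-BZ=r+s\one_v,\qquad s\,r_v\ge0 .
\end{equation}
When there is no token, $d-BZ=r$. In particular any output lies in $\cL$. If $X\in\cL$, then $d-BZ$ is the sum of $\delta_e$ over the unused edges of $\Delta$. Its coordinate at $v$ has sign $s$ by \eqref{eq:inv}, so some unused end lies in $(v,s)$ and the procedure does not fail.

All weights on $\Delta$ equal $1$. The route so far restricts the clocks only by requiring each chosen end to precede the ends that were then unused in its port. This condition is symmetric in the ends that are still unused. So each choice in step (3) is uniform among the unused ends in the port. The probability of a route is thus determined by the route and by the number of ends in each port.

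Fix $X$, $Y$ and a complete route $\omega$. The unused part of $\Delta$ is balanced. Exchanging it gives a pair $(X',Y')$ in which $X'$ is the output. By $(*)$, the route $\omega$ is also a complete route for $(X',Y')$ and has the same probability there, and $\mu(X)\pi(Y)=\mu(X')\pi(Y')$. The map $(X,Y,\omega)\mapsto(X',Y',\omega)$ is a probability-preserving involution. Summing over $Y$ and $\omega$ gives $\mu(X)P(X,X')=\mu(X')P(X',X)$.
\end{proof}

Call a run of Procedure A \emph{short} if it succeeds and every arc it traverses has priority at most $\alpha/50$. The next lemma is proved in Section \ref{sec:fail}.

\begin{lemma}\label{lem:short}
Let $p$ be admissible, let $X\in\cL$ or $X=p$, and let $Y\sim\pi$. The run on $(X,Y)$ is short with probability at least $1-2\delta$.
\end{lemma}

Let $\Ber(\rho)$ be the law of a random subset of $E$ that contains each edge independently with probability $\rho$. The set of edges having a clock at most $\alpha/50$ has law $\Ber(\rho)$ for
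\[
\rho=1-(1-\alpha/50)^2\le\alpha/25 .
\]
An \emph{observation} of $x\in\cL$ is the pair $(M,x|_M)$ with $M\sim\Ber(\rho)$. Let $Q(x,\cdot)$ be its law. The following lemma is the center of the argument and is proved in Section \ref{sec:entropy}.

\begin{lemma}\label{lem:obs}
If $p$ is admissible, then $\KL(\nu Q\,\|\,\mu Q)\le0.8\,\KL(\nu\,\|\,\mu)$ for every distribution $\nu$ on $\cL$.
\end{lemma}

Put $\Psi(y)=y\log y-y+1$. This function is convex and nonnegative on $[0,\infty)$. If $f=\nu/\mu$, then $\KL(\nu\|\mu)=\E_\mu\Psi(f)$.

\begin{proof}[Proof of Theorem \ref{thm:contract}]
Let $X\sim\mu$, run one repetition, and let $X'$ be the output. Let $M$ be the set of edges having a clock at most $\alpha/50$. Let $\mathcal G$ be the $\sigma$-field generated by $Y$, the clocks and $X|_M$. The event $\mathsf S$ that the run is short belongs to $\mathcal G$, and on this event $X'$ is $\mathcal G$-measurable. Also $\E[f(X)\mid\mathcal G]=g(M,X|_M)$, where $g=\nu Q/\mu Q$.

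By Lemma \ref{lem:rev}, $X'\sim\mu$, and $\nu P$ has density $\E[f(X)\mid X']$ with respect to $\mu$. Apply Jensen's inequality with the $\sigma$-field that agrees with $\mathcal G$ on $\mathsf S$ and contains all the randomness on $\mathsf S^c$. This gives
\[
\KL(\nu P\|\mu)\le\E\big[\one_{\mathsf S}\Psi(g(M,X|_M))\big]+\E\big[\one_{\mathsf S^c}\Psi(f(X))\big]\le(0.8+2\delta)\,\KL(\nu\|\mu).
\]
The last inequality uses Lemma \ref{lem:obs} for the first term, and Lemma \ref{lem:short} conditionally on $X$ for the second.

If $p=p(\theta)$, then $\mu$ is uniform, and every distribution on $\cL$ has relative entropy at most $\log|\cL|\le m$. After step (3) it is at most $\ep^2$, and Pinsker's inequality gives the bound in total variation. The running time is given by the next lemma.
\end{proof}

\begin{lemma}\label{lem:time}
For admissible $p$, steps (2) and (3) of Algorithm Generate take expected time $O(m\log(m/\ep))$. Under the hypotheses of Theorem \ref{thm:main}, step (1) takes time $O(m\varphi^{-10}\ell^8)$ and produces an admissible $p$.
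\end{lemma}

Lemma \ref{lem:time} is proved in Section \ref{sec:time}. Together with Theorem \ref{thm:contract} it gives Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:examples}]
In each case we give an admissible vector of the form $p(\theta)$ and apply Theorem \ref{thm:contract}. Note that $\ell=O(\log n)$.

(i) Take $p_e=d/D$. Then $Bp=d$ and $Dc_e\ge k_v/2$. Each component $\cC$ of $\tilde H$ is $D$-regular with second eigenvalue at most $(1-\gamma)D$. Hence $|\partial S|\ge\frac12\gamma D\min\{|S|,|\cC\setminus S|\}$, and $\Phi(p)\ge\gamma/4$.

(ii) Take $p_e=1/2$. Then $Bp=d$, $k_v=\deg_H(v)/2$ and $\Phi(p)\ge\gamma/2$.

(iii) By Remark \ref{rem:complete}, the regular case follows from (i) with $H=K_n$. In the other case $k_v=d_v$, and we take $p_{uv}=d_ud_v/(2m_0+d_ud_v)$ and $\varphi=1/8$. For small $c$ we have $|(Bp-d)_v|\le d_vd_{\max}^2/m_0\le\eta k_v$ and $c_{uv}\ge d_ud_v/(4m_0)$. Let the positive and negative ports of $S$ have volumes $x$ and $y$, with $x+y\le2m_0$. Then
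\[
c(\partial S)\ge\frac{x(2m_0-y)+y(2m_0-x)-d_{\max}(x+y)}{4m_0}\ge\frac{x+y}8 .
\]
So $p$ is admissible, and Remark \ref{rem:complete} gives the running time.
\end{proof}

\section{Probability of Failure of Procedure A}\label{sec:fail}

In this section we prove Lemma \ref{lem:short}. We show that the largest priority used at a port is almost the same for all ports of a component. We then find a port that has not been used at all.

\subsection{Level sets}

Let $\cC$ be a component of $\tilde H$, let $t:\cC\to\mathbb R$ and let $h>0$. For $\tau\in\mathbb R$ define
\[
S_1=\{t>\tau+h\},\qquad S_2=\{\tau<t\le\tau+h\},\qquad S_3=\{t\le\tau\}.
\]
Let $W$ be whichever of $S_1\cup S_2$ and $S_2\cup S_3$ has the smaller volume.

\begin{lemma}\label{lem:ball}
Let $0<\psi\le1$. Let $w$ be nonnegative edge weights with total at most $3k_v$ at each port $(v,s)$, and suppose that $w(\partial S)\ge\psi\min\{\vol S,\vol(\cC\setminus S)\}$ for all $S\subseteq\cC$. If for every $\tau$ the edges between $S_1$ and $S_3$ have weight at most $\frac\psi2\vol W$, then $\max t-\min t\le20h\ell/\psi$.
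\end{lemma}

\begin{proof}
If $\vol S_1\le\frac12\vol\cC$, then
\[
\psi\vol S_1\le w(\partial S_1)\le\tfrac\psi2\vol(S_1\cup S_2)+3\vol S_2 .
\]
This rearranges to $\vol S_1\le(1-\psi/8)\vol(S_1\cup S_2)$. In the same way, $\vol S_3\le(1-\psi/8)\vol(S_2\cup S_3)$ whenever $\vol S_3\le\frac12\vol\cC$. Start from a median of $t$ with respect to volume and move up or down in steps of $h$. The level sets begin with volume at most $m<e^\ell$, and a nonempty set has volume at least $1$. So they become empty within $8\ell/\psi+2$ steps in each direction.
\end{proof}

\subsection{Good pairs and regular clocks}

Call a pair $(X,Y)\in[0,1]^E\times\{0,1\}^E$ \emph{good} if
\[
|(BX-d)_v|\le\eta k_v\quad\text{and}\quad|(BY-d)_v|\le2\eta k_v\quad\text{for all }v,
\]
and the weights $w_e=|X_e-Y_e|$ satisfy
\begin{equation}\label{eq:expand}
w(\partial S)\ge\tfrac\varphi8\min\{\vol S,\vol(\cC\setminus S)\}\quad\text{for every component $\cC$ and every }S\subseteq\cC .
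\end{equation}
For a good pair, the weight at a port $(v,s)$ is at most $3k_v$, by \eqref{eq:degbound}. The weight of the arcs leaving it minus the weight of those entering it is $s\,(BX-BY)_v$, which has absolute value at most $3\eta k_v$.

\begin{lemma}\label{lem:good}
Let $p$ be admissible and let $X\in\cL$ or $X=p$. Let $Y\sim\pi$ and $M\sim\Ber(\rho)$ be independent. With probability at least $1-\delta$, the pair $(X,Y)$ is good, and \eqref{eq:expand} holds even for the smaller weights $w'_e=w_e\one\{e\notin M\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:degbound}, $(BY)_v$ has variance at most $2k_v$. By Bernstein's inequality, it differs from $(Bp)_v$ by more than $\eta k_v$ with probability at most $2\exp(-\eta^2k_v/5)$.

The $w'_e$ are independent, and $\E w'_e\ge(1-\rho)\min\{p_e,1-p_e\}\ge c_e/2$. Let $\vol S\le\frac12\vol\cC$. Then $w'(\partial S)$ is a sum of independent variables in $[0,2]$, with mean at least $\varphi\vol S/4$. It is below $\varphi\vol S/8$ with probability at most $\exp(-\varphi\vol S/64)$. There are at most $e^{j\ell}$ sets of $j$ ports, each of volume at least $jC_0\ell/\eta^2$. A union bound finishes the proof when $C_0$ is large.
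\end{proof}

Fix a good pair. For sets of ports $S$ and $S'$, let $w(S,S')$ be the weight of the arcs from $S$ to $S'$. Let $N_\tau(S,S')$ be the number of these arcs with priority at most $\tau$. Call the clocks \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] Let $W$ be a subset of a component $\cC$. Suppose that one of $S,S'$ is a subset of $W$, and the other is a subset of $W$ or equals $\cC\setminus W$. Then $|N_\tau(S,S')-\tau w(S,S')|\le4\eta\vol W$ for all $\tau\in[0,1]$.
\item[(R2)] At each vertex $v$, at most $4\eta k_v$ edges have both of their arcs of priority at most $\alpha$.
\end{itemize}

\begin{lemma}\label{lem:regular}
For a good pair, the clocks are regular with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
The variable $N_\tau(S,S')$ is a sum of independent indicators with mean $\tau w(S,S')\le3\vol W$. It deviates from its mean by more than $\eta\vol W$ with probability at most $2\exp(-\eta^2\vol W/7)$. Take a union bound over $\tau$ in a grid of mesh $\eta$, which has $O(m)$ points, and over the at most $e^{j\ell}(2^j+1)^2$ choices of $(W,S,S')$ with $|W|=j$. Passing from the grid to all $\tau$ costs at most $3\eta\vol W$, by monotonicity. The count in (R2) is a sum of independent indicators with mean at most $3\alpha^2k_v=3\eta k_v$, and is bounded in the same way.
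\end{proof}

\subsection{All ports are used at the same rate}

A \emph{partial run} is a set $F$ of arcs together with a function $t$ from the ports to $[0,\alpha]$, with the following properties.
\begin{itemize}
\item[(F1)] Each arc in $F$ has priority at most the value of $t$ at its tail.
\item[(F2)] If an arc has priority at most the value of $t$ at its tail, then one of the two arcs of its edge is in $F$.
\item[(F3)] At each port $(v,s)$, the numbers of arcs of $F$ that enter and leave differ by at most $3\eta k_v$.
\end{itemize}

\begin{lemma}\label{lem:flat}
Suppose that the pair is good and the clocks are regular. In every partial run, $t$ varies by at most $\alpha/100$ on each component.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:ball} with $\psi=\varphi/8$ and $h=1000\eta/\varphi$. Fix $\tau$ and put $\tau'=\tau+h$. We may assume $0\le\tau<\tau'<\alpha$, since otherwise $S_1$ or $S_3$ is empty. Let $F_{ij}$ be the number of arcs of $F$ from $S_i$ to $S_j$, let $w_{ij}=w(S_i,S_j)$, and put $\xi=\eta\vol W$.

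Two of the sets $S_i$ are subsets of $W$ and the third is $\cC\setminus W$. So (R1) applies to any two of them. By (F1),
\[
F_{21}\le\tau'w_{21}+4\xi,\qquad F_{31}\le\tau w_{31}+4\xi,\qquad F_{32}\le\tau w_{32}+4\xi .
\]
Suppose that an arc outside $F$ has priority at most the value of $t$ at its tail. By (F1) and (F2), its edge is counted in (R2). At most $4\xi$ such arcs meet $W$. Therefore
\[
F_{12}\ge\tau'w_{12}-8\xi,\qquad F_{13}\ge\tau'w_{13}-8\xi,\qquad F_{23}\ge\tau w_{23}-8\xi .
\]

The cut between $S_1$ and $S_2\cup S_3$ has one side contained in $W$. So the net flow across it has absolute value at most $3\xi$, both for $F$ and for $w$. It follows that
\[
3\xi\ge F_{12}+F_{13}-F_{21}-F_{31}\ge\tau'(w_{12}+w_{13}-w_{21}-w_{31})+hw_{31}-24\xi\ge hw_{31}-27\xi .
\]
The cut between $S_1\cup S_2$ and $S_3$ gives in the same way
\[
3\xi\ge F_{13}+F_{23}-F_{31}-F_{32}\ge\tau(w_{13}+w_{23}-w_{31}-w_{32})+hw_{13}-24\xi\ge hw_{13}-27\xi .
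\]
Thus $w_{13}+w_{31}\le60\xi/h\le\frac\psi2\vol W$. By Lemma \ref{lem:ball}, $t$ varies by at most $160000\,\eta\ell/\varphi^2\le\alpha/100$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:short}]
With probability at least $1-2\delta$ the pair is good and the clocks are regular. We show that the run is then short.

If it is not, consider the first time that no arc of priority at most $\alpha/50$ is available at the token's port $a=(v,s)$. Let $F$ be the set of arcs traversed so far. Put $t(a)=\alpha/50$. At every other port let $t$ be the priority of the last departure, or $0$ if there was none. Then (F1) and (F2) hold. The total number of times that a token is placed or removed at a vertex $u$ is at most $|(d-BY)_u|\le2\eta k_u$. This gives (F3).

Let $\cC$ be the component of $a$. We claim that some $(u,s')\in\cC$ has $s'r_u<0$. Since $\cL\ne\emptyset$, the vector $r+s\one_v=d-BZ$ is an integer combination of the $b_e$. If $\tilde H$ is connected, we use that the coordinates of this vector have an even sum. Hence $r\neq0$, and the claim follows. Otherwise $\cC=\{(u,\chi_u):u\in V\}$ with $B^{\mathsf T}\chi=0$ and $\chi_v=s$. Then $\langle\chi,r\rangle=-1$, and the claim follows again.

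The coordinates of $r$ only move towards zero, so $s'r_u<0$ at all earlier times as well. By \eqref{eq:inv}, the token has never left $(u,s')$, and $(u,s')\ne a$. Thus $t(u,s')=0$ while $t(a)=\alpha/50$. This contradicts Lemma \ref{lem:flat}.
\end{proof}

We will also need good pairs in which both members belong to $\cL$.

\begin{lemma}\label{lem:goodZ}
Let $p$ be admissible, let $x\in\cL$ and let $Z\sim\mu$. Then $(x,Z)$ is good with probability at least $1-3\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rev}, we may generate $Z$ by running Procedure A on $(X,Y)\sim\mu\otimes\pi$. Let $M$ be the set of edges having a clock at most $\alpha/50$. If the run is short, then $Z=Y$ outside $M$, so $|x_e-Z_e|\ge|x_e-Y_e|\one\{e\notin M\}$ for all $e$. Now apply Lemma \ref{lem:short} to the run and Lemma \ref{lem:good} to $(x,Y)$.
\end{proof}

\section{Running Time of the Algorithm}\label{sec:time}

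In this section we prove Lemma \ref{lem:time} and Remark \ref{rem:complete}.

\subsection{The repair steps}

For $X\in\cL$, each choice in Procedure A is uniform among the unused ends in a port, so the clocks need not be drawn. We keep these ends in arrays with constant-time deletion. A run then takes time $O(m)$. For $X=p$ we sort the arcs by priority in time $O(m\log m)$. By Lemma \ref{lem:short}, step (2) needs $O(1)$ attempts in expectation. This proves the first part of Lemma \ref{lem:time}.

\subsection{Finding the edge probabilities}

Let $c^*_e=p^*_e(1-p^*_e)$. By \eqref{eq:degbound} and $\Phi(p^*)\ge\varphi$, these weights satisfy the assumptions on $w$ in Lemma \ref{lem:ball}, with $\psi=\varphi$. We extend a vector $\theta$ to the ports by $\theta(v,s)=s\theta_v$. Its difference across either copy of $e$ in $\tilde H$ is $\pm\langle\theta,b_e\rangle$.

We first bound $\theta^*$. Apply Lemma \ref{lem:ball} with $t=\theta^*$ and $h=3\ell$. An edge between $S_1$ and $S_3$ has $c^*_e\le e^{-3\ell}$. These edges have total weight at most $2me^{-3\ell}\le\varphi/2$, because \eqref{eq:deg} implies $\varphi\ge1/m$. So $\theta^*$ varies by at most $R=60\ell^2/\varphi$ on each component. If $\tilde H$ is connected, this gives $\|\theta^*\|_\infty\le R$. Otherwise we obtain the same bound by adding a multiple of $\chi$ to $\theta^*$, which does not change $p^*$.

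Define $T(\theta)_v=\theta_v-\sigma_v\log(K_v(\theta)/k_v)$. Then $T(\theta^*)=\theta^*$, and
\[
\frac{\partial T(\theta)_v}{\partial\theta_u}=\one\{u=v\}-\frac1{K_v(\theta)}\sum_eb_e(u)\,b_e(v)\,p_e(\theta)(1-p_e(\theta)).
\]
By the second inequality in \eqref{eq:degbound}, the diagonal entries are nonnegative and the absolute values in each row sum to at most $1$. So $T$ is nonexpansive in the maximum norm. It maps the ball of radius $R$ around $\theta^*$, which contains $0$, to itself.

We use the following case of a theorem of Cominetti, Soto and Vaisman \cite{CSV}. If $T$ is a nonexpansive map from a bounded convex subset of a normed space to itself, and $\theta_j=(\theta_{j-1}+T\theta_{j-1})/2$, then $\|\theta_j-T\theta_j\|$ is at most $2/\sqrt j$ times the diameter of the set. Step (1) of Algorithm Generate is this iteration. It therefore stops after $O(R^2/\eta^2)=O(\varphi^{-10}\ell^8)$ iterations, each taking time $O(m)$. When it stops, $|(Bp-d)_v|\le\eta k_v$ for all $v$.

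It remains to bound $\Phi(p)$. Let $\lambda(y)=1/(1+e^{-y})$ and $t=\theta-\theta^*$. Along each edge $\{a,a'\}$ of $\tilde H$, send the flow
\[
\lambda\big(\theta(a)-\theta(a')\big)-\lambda\big(\theta^*(a)-\theta^*(a')\big)
\]
from $a$ to $a'$. This flow is antisymmetric, and the net flow out of $(v,s)$ is $s(Bp-d)_v$. It has the sign of $t(a)-t(a')$. Since $|(\log\lambda')'|\le1$, it is at least $c_e^*h/3$ when $t(a)-t(a')\ge h$ and $h\le1$.

Take $h=6\eta/\varphi$. The flow from $S_1\cup S_2$ to $S_3$ is nonnegative on every edge and is at most $\eta\vol W$ in total. So the edges between $S_1$ and $S_3$ have $c^*$-weight at most $\frac\varphi2\vol W$. By Lemma \ref{lem:ball}, $t$ varies by at most $120\eta\ell/\varphi^2\le1/2$ on each component. Hence $|\langle\theta-\theta^*,b_e\rangle|\le1/2$ and $c_e\ge c_e^*/2$ for every $e$. Thus $p$ is admissible, and Lemma \ref{lem:time} is proved.

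\subsection{The complete host}

There are at most $2\sqrt{m_0}$ distinct degrees, and step (1) gives vertices of equal degree equal values of $\theta$. One iteration of step (1) therefore takes time $O(m_0)$.

The pairs of vertices fall into $O(m_0)$ blocks on which $p$ is constant. We generate $Y$ in expected time $O(m_0)$ by skipping geometrically distributed numbers of pairs in each block, and we form $X\triangle Y$ by radix sorting. In step (2) we generate, in the same way, only the arcs of priority at most $\alpha$. Their expected number is $O(m_0)$, and we abandon any attempt that is not short. This proves Remark \ref{rem:complete}.

\section{Bounding the Entropy of an Observation}\label{sec:entropy}

The aim of this section is to prove Lemma \ref{lem:obs}. We assume that $p$ is admissible. The proof rests on the following coupling.

\begin{lemma}\label{lem:coupling}
There are random variables $X,X^\circ,O_1,O_2,O_3$, with $X\sim\mu$ and $X^\circ\sim\mu$, that have the following properties.
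\begin{itemize}
\item[(a)] $O_1$ has law $\mu Q$ and is independent of $X^\circ$.
\item[(b)] Given $X^\circ$, the variables $O_2$ and $O_3$ are independent, each with law $Q(X^\circ,\cdot)$.
\item[(c)] For every $x\in\cL$ and $i=1,2,3$, the law of $O_i$ given $X=x$ is within total variation distance $10^{-5}$ of $Q(x,\cdot)$.
\end{itemize}
\end{lemma}

\subsection{Two circuits}

Fix a port $o$, at a vertex $v_0$ for which $k_{v_0}$ is least. Let $\bar o$ be the other port of $v_0$, and let $\cC$ be the component of $o$.

Consider $x,z\in\cL$, with the arcs and clocks of Procedure A for the pair $(x,z)$. The whole set $\Delta$ is balanced, so the two ports of a vertex $v$ contain the same number $N_v$ of ends. Put
\[
N=N_{v_0},\qquad q=\lfloor\alpha N/4\rfloor+1 .
\]
A \emph{circuit} is a walk along arcs that starts at $o$, uses each edge of $\Delta$ at most once, and ends at its $q$-th return to $o$. The edge set of a circuit is balanced.

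Start a token at $o$. Move it by the rule in step (3) of Procedure A until it has returned to $o$ a total of $2q$ times, or cannot move. Let $\Gamma(\omega)$ be the probability that its route begins with the circuit $\omega$. Let $\Gamma(\omega_1,\omega_2)$ be the probability that its route consists of the edge-disjoint circuits $\omega_1$ and $\omega_2$, in this order.

We can compute this probability. Each passage through a vertex uses one end from each of its ports. Suppose that the token is about to leave a port of $v$, after $j$ earlier departures from the ports of $v$. It then chooses uniformly among $N_v-j$ arcs. The one exception is the port $\bar o$, where it has $N+1-j$ choices, because the first departure from $o$ was not preceded by an arrival. Let $u_v$ be the total number of departures from the ports of $v$ in $\omega_1$ and $\omega_2$. Writing $(N)_u=N(N-1)\cdots(N-u+1)$, define
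\[
\Lambda(\omega_1,\omega_2)=\frac1{(N+1)_{u_{v_0}}}\prod_{v\ne v_0}\frac1{(N_v)_{u_v}}
\]
for edge-disjoint circuits, and $\Lambda=0$ otherwise. Then $\Lambda$ is symmetric in its two arguments, and
\begin{equation}\label{eq:Lambda}
\Big(1-\frac{u_{v_0}}{N+1}\Big)\Gamma(\omega_1,\omega_2)\le\Lambda(\omega_1,\omega_2)\le\Gamma(\omega_1,\omega_2).
\end{equation}
In particular,
\begin{equation}\label{eq:marg}
\sum_{\omega'}\Lambda(\omega,\omega')=\sum_{\omega'}\Lambda(\omega',\omega)\le\Gamma(\omega).
\end{equation}

Call an edge of $\Delta$ \emph{marked} if it has an end that lies in a port of $\cC$ and has clock at most $\alpha/8$. If $\tilde H$ is connected, both ends of every edge lie in $\cC$, and otherwise exactly one does. So the edges of $\Delta$ are marked independently with a probability $\rho'$ that does not depend on $(x,z)$, and $\rho'\ge\alpha/8\ge2\rho$.

For a set $A$ of edges of a circuit $\omega$, let $\kappa(A\mid\omega)$ be the probability that the marked set is $A$, given that the route begins with $\omega$. Put $\kappa(A\mid\omega)=0$ if $A$ is not contained in $\omega$, and let $|\kappa(\omega)|=\sum_A\kappa(A\mid\omega)\le1$.

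\begin{lemma}\label{lem:invariant}
Exchanging a balanced set disjoint from $\omega$ changes neither $\Gamma(\omega)$ nor $\kappa(\cdot\mid\omega)$.
\end{lemma}

\begin{proof}
The exchange does not change $N$ or $q$, and it keeps the number of ends outside $\omega$ in each port. Match these ends before and after the exchange, port by port, and transfer their clocks along the matching. The event that the route begins with $\omega$ involves these ends only through comparisons with clocks in the same port. The event that no edge outside $\omega$ is marked says that those of them lying in $\cC$ have clocks above $\alpha/8$. Both events are preserved, and so are the marks on $\omega$.
\end{proof}

\begin{lemma}\label{lem:circuits}
If $(x,z)$ is good, then
\[
\sum_{\omega_1,\omega_2}\Lambda(\omega_1,\omega_2)\,|\kappa(\omega_1)|\,|\kappa(\omega_2)|\ge1-6\delta .
\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:expand} to $S=\{o\}$ gives $2N\ge\varphi k_{v_0}/8$. Hence $1\le\eta k_{v_0}\le10^{-6}\alpha N$. Suppose that the clocks are regular. By (R1), for every $\tau\in[0,1]$ the number of arcs of priority at most $\tau$ leaving $o$ is within $4\eta k_{v_0}$ of $\tau N$. The same holds for $\bar o$.

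Let $F$ be the set of arcs traversed so far, and let $t$ be the priority of the last departure from each port, or $0$ if there was none. This is a partial run as long as all priorities used are at most $\alpha$. Suppose that, before completing two circuits, the token finds no available arc of priority at most $\alpha$. Raise $t$ to $\alpha$ at its port. Lemma \ref{lem:flat} gives $t(o)\ge0.99\alpha$. By (F2) and (R2), the token has then left $o$ at least $0.99\alpha N-8\eta k_{v_0}>2q$ times, which is impossible. So the token completes two circuits using only priorities at most $\alpha$. In particular $u_{v_0}\le3\alpha N$.

At the end of the first circuit the token has left $o$ exactly $q>\alpha N/5+4\eta k_{v_0}$ times. So $t(o)>\alpha/5$ at that time, and Lemma \ref{lem:flat} gives $t\ge\alpha/8$ on all of $\cC$. By (F2), every marked edge belongs to the first circuit.

By Lemma \ref{lem:regular} and \eqref{eq:Lambda}, we conclude that
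\[
\sum_{\omega_1,\omega_2}\Lambda(\omega_1,\omega_2)\ge(1-\delta)(1-3\alpha),\qquad\sum_\omega\Gamma(\omega)\big(1-|\kappa(\omega)|\big)\le\delta .
\]
By \eqref{eq:marg}, the sum in the lemma is at least $(1-\delta)(1-3\alpha)-2\delta\ge1-6\delta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:coupling}}

Define a measure $\bS$ of total mass at most $1$ by giving the tuple $(X,Z,\omega_1,\omega_2,A_1,A_2)$ the weight
\[
\mu(X)\,\mu(Z)\,\Lambda(\omega_1,\omega_2)\,\kappa(A_1\mid\omega_1)\,\kappa(A_2\mid\omega_2).
\]
Here $X,Z\in\cL$, and $\Lambda$ and $\kappa$ refer to the pair $(X,Z)$. For $i=1,2$, form $M_i$ by adding to $A_i$ each edge of $E\setminus\Delta$ independently with probability $\rho'$. Let $(X^\circ,Z^\circ)$ be obtained from $(X,Z)$ by exchanging the edges of $\omega_1$. Since $A_i$ is contained in $\omega_i$ and the two circuits are edge-disjoint,
\begin{equation}\label{eq:agree}
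Z^\circ=X\ \text{ on }M_1,\qquad X^\circ=X\ \text{ on }M_2 .
\end{equation}
By Lemmas \ref{lem:goodZ} and \ref{lem:circuits},
\begin{equation}\label{eq:mass}
\bS(X=x)\ge(1-10^{-5})\,\mu(x)\quad\text{for every }x\in\cL .
\end{equation}
We claim that the laws under $\bS$ satisfy the following pointwise bounds.
\begin{itemize}
\item[(i)] The law of $(X,M_i)$ is at most $\mu\otimes\Ber(\rho')$, for $i=1,2$.
\item[(ii)] The law of $(X^\circ,Z^\circ,M_1)$ is at most $\mu\otimes\mu\otimes\Ber(\rho')$.
\item[(iii)] The law of $(X^\circ,M_2)$ is at most $\mu\otimes\Ber(\rho')$.
\end{itemize}

By \eqref{eq:marg}, the weight of $(X,Z,\omega_i,A_i)$ is at most
\begin{equation}\label{eq:onecircuit}
\mu(X)\,\mu(Z)\,\Gamma(\omega_i)\,\kappa(A_i\mid\omega_i).
\end{equation}
The sum of $\Gamma(\omega_i)\kappa(A_i\mid\omega_i)$ over $\omega_i$ is at most the probability that the marked set is $A_i$. This proves (i).

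For (ii), observe that the ordered pair $(Z^\circ,X^\circ)$ is obtained from $(X,Z)$ by exchanging all edges of $\Delta$ outside $\omega_1$. This is an involution on the tuples $(X,Z,\omega_1,A_1)$. By $(*)$ and Lemma \ref{lem:invariant}, it preserves \eqref{eq:onecircuit} with $i=1$. Summing over $\omega_1$ as before gives (ii).

For (iii), first sum out $A_1$. The weight of $(X,Z,\omega_1,\omega_2,A_2)$ is at most
\[
\mu(X)\,\mu(Z)\,\Lambda(\omega_1,\omega_2)\,\kappa(A_2\mid\omega_2).
\]
Exchanging the edges of $\omega_1$ reverses their arcs. So $\omega_1$ read backwards is a circuit for $(X^\circ,Z^\circ)$, with the same number of departures from each port. The map that performs this exchange and reverses $\omega_1$ is an involution. It preserves the displayed weight, by $(*)$ and Lemma \ref{lem:invariant}. Summing over $\omega_1$ by \eqref{eq:marg}, and then over $\omega_2$, gives (iii).

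We now complete $\bS$ to a probability measure. With the missing probability, we make the following choices from normalized residual measures. Draw $X$ from $\mu$ minus the $\bS$-law of $X$. Independently, draw $X^\circ$ from $\mu$ minus the $\bS$-law of $X^\circ$. The differences between the two sides in (ii) and in (iii) both have this last measure as their $X^\circ$-marginal. Given $X^\circ$, draw $(Z^\circ,M_1)$ from the first difference and $M_2$ from the second. After this completion $X\sim\mu$, and (ii) and (iii) hold with equality.

Finally, thin $M_1$ edge by edge to a set $M_1'$ with law $\Ber(\rho)$. Since $\rho'\ge2\rho$, we can also split $M_2$ edge by edge into subsets $M_2'$ and $M_3'$, possibly overlapping, that are independent with law $\Ber(\rho)$. Put
\[
O_1=(M_1',Z^\circ|_{M_1'}),\qquad O_2=(M_2',X^\circ|_{M_2'}),\qquad O_3=(M_3',X^\circ|_{M_3'}).
\]
Then (a) and (b) follow from the equalities in (ii) and (iii). By \eqref{eq:agree} and (i), the contribution of $\bS$ to the law of $O_i$ given $X=x$ is pointwise at most $Q(x,\cdot)$. By \eqref{eq:mass}, this contribution has mass at least $1-10^{-5}$. This proves (c). \qed

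\subsection{Proof of Lemma \ref{lem:obs}}

Put $J=\KL(\nu\|\mu)$ and $I=\KL(\nu Q\|\mu Q)$, so that $I\le J$. Let $f=\nu/\mu$ and $g=\nu Q/\mu Q$. Define a function $a$ of observations and a function $\bar a$ on $\cL$ by
\[
a=0.9g+0.1,\qquad \bar a(x)=\sum_yQ(x,y)\,a(y).
\]
Both are at least $0.1$, and they have mean $1$ under $\mu Q$ and $\mu$ respectively.

Take the coupling of Lemma \ref{lem:coupling}. By (a) and (b),
\[
\E\big[a(O_1)\,\bar a(X^\circ)\big]=1,\qquad\E\Big[\frac{a(O_2)\,a(O_3)}{\bar a(X^\circ)}\Big]=1 .
\]
For any positive random variable $G$ of mean $1$, the variational formula for entropy gives $\E[f(X)\log G]\le J$. We apply it to the two variables above and add. The terms with $\bar a$ cancel, leaving
\begin{equation}\label{eq:three}
\sum_{i=1}^3\E\big[f(X)\log a(O_i)\big]\le2J .
\end{equation}

We now compare each term with the same quantity for a true observation of $X$. By concavity of the logarithm, that quantity is
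\[
\E_{\nu Q}\log a\ge0.9\,\E_{\nu Q}\log g=0.9\,I .
\]
Let $Q_i(x,\cdot)$ be the law of $O_i$ given $X=x$. Since $\mu Q_i=\mu Q$,
\begin{equation}\label{eq:diff}
\E_{\nu Q}\log a-\E\big[f(X)\log a(O_i)\big]=\sum_{x,y}\mu(x)\big(Q(x,y)-Q_i(x,y)\big)\big(f(x)-1\big)\log a(y).
\end{equation}
Young's inequality states that $(f-1)z\le\Psi(f)+e^z-1-z$ for $f\ge0$ and real $z$. Use it with $z=\pm10^{-3}\log a$ and compare power series. This gives
\[
|(f-1)\log a|\le10^3\,\Psi(f)+10^{-3}\big(e^{|\log a|}-1-|\log a|\big)\le10^3\,\Psi(f)+10^{-2}\,\Psi(a).
\]
For the last step, the bracket equals $a-1-\log a\le\Psi(a)$ when $a\ge1$, and it equals $\Psi(a)/a\le10\Psi(a)$ when $0.1\le a\le1$.

By (c), $\sum_y|Q(x,y)-Q_i(x,y)|\le2\cdot10^{-5}$ for every $x$. Also $|Q-Q_i|\le Q+Q_i$, and $\E_{\mu Q}\Psi(a)\le I\le J$ by convexity. So the right side of \eqref{eq:diff} is at most
\[
2\cdot10^{-5}\cdot10^3J+2\cdot10^{-2}J=0.04\,J .
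\]
Substituting in \eqref{eq:three} gives $3(0.9\,I-0.04\,J)\le2J$, and hence $I\le0.8\,J$. This proves Lemma \ref{lem:obs} and completes the proofs of Theorems \ref{thm:main} and \ref{thm:contract}. \qed

\begin{thebibliography}{99}

\bibitem{AJKPV} N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong, Entropic independence: optimal mixing of down-up random walks, (2022), STOC.

\bibitem{AGW} A. Arman, P. Gao and N. Wormald, Fast uniform generation of random graphs with given degree sequences, (2021), \emph{Random Structures and Algorithms} 59.

\bibitem{BH} A. Barvinok and J. A. Hartigan, The number of graphs and a random graph with a given degree sequence, (2013), \emph{Random Structures and Algorithms} 42.

\bibitem{BKS} M. Bayati, J. H. Kim and A. Saberi, A sequential algorithm for generating random graphs, (2010), \emph{Algorithmica} 58.

\bibitem{CDS} S. Chatterjee, P. Diaconis and A. Sly, Random graphs with a given degree sequence, (2011), \emph{Ann. Appl. Probab.} 21.

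\bibitem{CGVY} X. Chen, H. Guo, E. Vigoda and X. Yang, An $\tilde O(n^3)$-time FPRAS for the permanent, (2026), arXiv:2609.20717.

\bibitem{CSV} R. Cominetti, J. A. Soto and J. Vaisman, On the rate of convergence of Krasnosel'ski\u{\i}--Mann iterations and their connection with sums of Bernoullis, (2014), \emph{Israel J. Math.} 199.

\bibitem{DF} P. Diaconis and W. Fulton, A growth model, a game, an algebra, Lagrange inversion, and characteristic classes, (1991), \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49.

\bibitem{FQW} W. Fu, Q. Qin and G. Wang, Spectral gap for the binary fixed-margin swap chain, (2026), arXiv:2606.22636.

\bibitem{GG} P. Gao and C. Greenhill, Uniform generation of spanning regular subgraphs of a dense graph, (2018), arXiv:1807.00964.

\bibitem{GKK} A. Goel, M. Kapralov and S. Khanna, Perfect matchings in $O(n\log n)$ time in regular bipartite graphs, (2013), \emph{SIAM J. Comput.} 42.

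\bibitem{IIM} M. Isaev, T. Iyer and B. D. McKay, Asymptotic enumeration of orientations of a graph as a function of the out-degree sequence, (2019), arXiv:1908.01309.

\bibitem{IMZ} M. Isaev, B. D. McKay and R.-R. Zhang, Cumulant expansion for counting Eulerian orientations, (2023), arXiv:2309.15473.

\bibitem{JS} M. Jerrum and A. Sinclair, Approximating the permanent, (1989), \emph{SIAM J. Comput.} 18.

\bibitem{JSV} M. Jerrum, A. Sinclair and E. Vigoda, A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, (2004), \emph{J. ACM} 51.

\bibitem{KVV} I. Kryven, R. Versendaal and M. de Vries, Unified framework for asymptotically uniform iterative construction of generalised random graphs with local constraints, (2026), arXiv:2608.07239.

\bibitem{MW} B. D. McKay and N. C. Wormald, Uniform generation of random regular graphs of moderate degree, (1990), \emph{J. Algorithms} 11.

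\bibitem{McQ} C. McQuillan, Approximating Holant problems by winding, (2013), arXiv:1301.2880.

\bibitem{MiW} M. Mihail and P. Winkler, On the number of Eulerian orientations of a graph, (1996), \emph{Algorithmica} 16.

\bibitem{OAIpm} OpenAI, A fully polynomial randomized approximation scheme for perfect matchings in general graphs, (2026), preprint, github.com/openai/math.

\bibitem{OAIswitch} OpenAI, Polynomial mixing of the switch chain for every graphical degree sequence, (2026), preprint, github.com/openai/math.

\bibitem{RW} O. Riordan and N. Wormald, Linear time sampling of regular graphs via reciprocal rejection, arXiv:2612.44074.

\bibitem{SW} A. Steger and N. C. Wormald, Generating random regular graphs quickly, (1999), \emph{Combin. Probab. Comput.} 8.

\bibitem{Zhao} J. Y. Zhao, Expand and Contract: sampling graphs with given degrees and other combinatorial families, (2013), arXiv:1308.6627.

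\end{thebibliography}
\end{document}
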